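\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\TV{d_{\mathrm{TV}}}
\def\Leb{\mathrm{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the total variation estimate\\ for stochastic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bally and Caramellino which bounds the
total variation distance between two stochastic polynomials by a power of a smooth
distance. We write the Doeblin part of each variable as a function of a uniform
angle. The regularization then comes from the fact that a trigonometric polynomial
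of degree $K$ has at most $2K$ arcs of monotonicity. Malliavin calculus, the
Carbery--Wright inequality and the theory of log-concave measures are not used. The
resulting estimate is stronger than the known ones: its exponents do not depend on
the powers to which the variables are raised.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(X_n)_{n\in\N}$ be independent random variables and let $N,k_*\geq1$. We
study the stochastic polynomials
\begin{equation}\label{I1}
Q_{N,k_*}(c,X)=\sum_{m=0}^N\ \sum_{n_1<\cdots<n_m}\ \sum_{l_1,\ldots,l_m=1}^{k_*}
c((n_1,l_1),\ldots,(n_m,l_m))\prod_{i=1}^m\big(X_{n_i}^{l_i}-\E(X_{n_i}^{l_i})\big),
\end{equation}
with finitely many non-zero coefficients. The $X_n$ are real in this introduction
and $\R^{d_*}$-valued afterwards. They satisfy Doeblin's condition: the law of each
$X_n$ dominates a fixed multiple of the Lebesgue measure on a ball of fixed radius.
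We write $|c|_m$ for the $\ell^2$ norm of the coefficients of order $m$,
$|c|_{m+1,N}$ for that of the coefficients of higher order, and $\delta_*^2(c)$ for
the largest influence of a single variable. The distance $d_k$ is defined by test
functions with $k$ bounded derivatives.

Take $F=Q_{N,k_*}(c,X)$ and $G=Q_{N,k_*}(d,Y)$ with $|c|_m>0$, $|d|_{m'}>0$, and
put $\overline m=m\vee m'$. The main theorem of Bally and Caramellino
\cite[Theorem 3.3]{BC} states that, for $\theta\in((1+k)^{-2},1)$,
\begin{equation}\label{I2}
\begin{split}
\TV(F,G)\leq\mathrm{Const}(c,d)\Big(&d_k(F,G)^{\frac{\theta}{1+2kk_*\overline m}}
+e^{-|c|_m^2/C\delta_*^2(c)}+e^{-|d|_{m'}^2/C\delta_*^2(d)}\\
&+|c|_{m+1,N}^{\frac{2\theta}{k_*\overline m}}
+|d|_{m'+1,N}^{\frac{2\theta}{k_*\overline m}}\Big).
\end{split}
\end{equation}
Our aim is to prove this by elementary means. In Theorem \ref{D} we obtain
\begin{equation}\label{I3}
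\begin{split}
\TV(F,G)\leq\mathrm{Const}(c,d)\Big(&d_k(F,G)^{\frac{1}{1+k\overline m}}
+e^{-|c|_m^2/C\delta_*^2(c)}+e^{-|d|_{m'}^2/C\delta_*^2(d)}\\
&+|c|_{m+1,N}^{2}+|d|_{m'+1,N}^{2}\Big),
\end{split}
\end{equation}
using only moments of order $2k_*$. Corollary \ref{BCcor} recovers (\ref{I2}) with
the explicit dependence on $c$ and $d$ given in \cite{BC}. One normalizing constant
in the exponential terms of \cite{BC} needs a correction, since the printed value
makes the statement false for balls of small radius; see Remark \ref{const}.

Let us compare with the earlier proofs. Both start from Nummelin's splitting
\cite{Nu}, which Nourdin and Poly \cite{NP} also used for multilinear polynomials.
The proof in \cite{BC} builds a Malliavin calculus on the smooth part of the noise.
It needs Sobolev bounds of all orders, super kernels, an iterated Hoeffding
inequality and the Carbery--Wright inequality \cite{CW}.

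The closest work to ours is the simpler proof of Kosov and Zhukova \cite{KZ}. They
replace the Malliavin calculus by two theorems of Kosov \cite{Ko1,Ko2} on polynomial
images of log-concave measures, which rest on the localization technique, and they
keep the iterated Hoeffding inequality of \cite{BC}. They reach the exponent
$1/(1+kk_*\overline m)$ for $d_k$. Their remainder is $|c|_{m+1,N}^{1/(k_*m)}$, which
does not give the one in (\ref{I2}) when $m=\overline m$ and $\theta>1/2$. We follow
their general scheme, which is also that of \cite{BKZ}: first bound $\TV(F,F+h)$,
then mollify. The difference is that we prove the bound on $\TV(F,F+h)$ directly.
The only inequalities we quote, beyond those of Chebyshev and Cauchy--Schwarz, are
those of Paley--Zygmund and McDiarmid.

The argument runs as follows. We choose the splitting so that $X_n$ is an affine
function of $\cos\Theta_n$, with $\Theta_n$ a uniform angle. Conditionally on the
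rest of the noise, $F$ is then a trigonometric polynomial on a torus. Along a
direction $\xi$ with coordinates $\pm1$ it becomes a trigonometric polynomial in one
variable, of degree at most $k_*N$ whatever the dimension. Averaging over $\xi$ gives
a dimension-free lemma of van der Corput type (Lemma \ref{R}): a lower bound on the
$m$-th derivative of $F$ yields $\TV(F,F+h)\leq C|h|^{1/m}$. The lower bound is found
by differentiating once in each of $m$ distinct angles (Lemma \ref{E}). This is why
$k_*$ leaves the exponents.

Two ideas in Lemma \ref{R} come from elsewhere. Comparing a polynomial with a random
directional derivative along a measure preserving rotation is Kane's ``strong
anticoncentration'' for Gaussian polynomials \cite[Lemma 9]{Ka}; Kelley and Meka
\cite{KM} chain it over successive derivatives. Integrating by parts away from the
zeros of the derivative is van der Corput's method; see \cite{CCW} for several
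variables, with dimension-dependent constants, and \cite{Ko3} for total variation.
What we add is the angle in the splitting, and the averaged weight (\ref{u}), which
turns an estimate valid for a fixed proportion of the directions into a total
variation bound with no loss in the exponent.

Section \ref{sect:2} contains the notation and two standard inequalities. In Section
\ref{sect:3} we construct the splitting and state the results. Section \ref{sect:4}
contains the proof of the main theorem.

\section{Notation and preliminary results}\label{sect:2}

We fix integers $d_*,k_*,N\geq1$ and write $[n]=\{1,\ldots,n\}$.

\medskip
$\square$ \textbf{The noise}. The $X_n=(X_{n,1},\ldots,X_{n,d_*})$, $n\in\N$, are
independent. For $l\in[k_*]$ and $j\in[d_*]$ we put
$Z_{n,l,j}=X_{n,j}^l-\E(X_{n,j}^l)$, and we assume that
\begin{equation}\label{H1}
\sup_{n,l,j}\|Z_{n,l,j}\|_2\leq M<\infty .
\end{equation}

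$\square$ \textbf{Multi-indexes and polynomials}. A multi-index of length
$|\alpha|=m\geq0$ is a sequence $\alpha=((n_i,l_i,j_i))_{i\in[m]}$ with
$n_1<\cdots<n_m$, $l_i\in[k_*]$ and $j_i\in[d_*]$. We put
$\alpha'=\{n_1,\ldots,n_m\}$ and $Z^\alpha=\prod_{i=1}^mZ_{n_i,l_i,j_i}$. For a
finitely supported real family $c=(c(\alpha))_{|\alpha|\leq N}$,
\[
Q_{N,k_*}(c,X)=\sum_{|\alpha|\leq N}c(\alpha)Z^\alpha=\sum_{|I|\leq N}Q_I,
\qquad Q_I=\sum_{\alpha'=I}c(\alpha)Z^\alpha ,
\]
where $I$ runs over the finite subsets of $\N$.

\medskip
$\square$ \textbf{Coefficients}. With $w_I=\sum_{\alpha'=I}c^2(\alpha)$ we define
\[
|c|_m^2=\sum_{|I|=m}w_I,\qquad |c|_{m+1,N}^2=\sum_{|I|>m}w_I,\qquad
|c|^2=\sum_Iw_I,\qquad \delta_*^2(c)=\max_n\sum_{I\ni n}w_I .
\]

$\square$ \textbf{Distances}. Let $\|f\|_{k,\infty}$ be the supremum norm of $f$ and
of its derivatives up to order $k$, and
\[
d_k(F,G)=\sup\{|\E f(F)-\E f(G)|:\|f\|_{k,\infty}\leq1\}.
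\]
Then $\TV=d_0\leq2$. Continuous test functions suffice to compute $\TV$.

\medskip
We use McDiarmid's inequality \cite{McD} in the following form. Let $S$ be a
measurable function of finitely many independent random elements, and suppose that
changing the $n$-th one changes $S$ by at most $b_n$. Then, for $t>0$,
\begin{equation}\label{McD}
\P(S\leq\E S-t)\leq\exp\Big(-\frac{2t^2}{\sum_nb_n^2}\Big).
\end{equation}
We also need a standard fact on random signs. For an array
$T=(T_{i_1,\ldots,i_m})_{i_1,\ldots,i_m\in[n]}$, let $|T|$ be its $\ell^2$ norm and
$T(\xi^1,\ldots,\xi^m)=\sum T_{i_1,\ldots,i_m}\xi^1_{i_1}\cdots\xi^m_{i_m}$.

\begin{lemma}\label{PZ}
Let $\xi^1,\ldots,\xi^m$ be independent and uniform on $\{-1,1\}^n$, and let
$\beta=3^{-m}/4$. If $T\neq0$ then
$\P(|T(\xi^1,\ldots,\xi^m)|>|T|/2)\geq2\beta$.
\end{lemma}

\textbf{Proof}. For vectors $v_i$ in a Euclidean space,
$\E|\sum\xi_iv_i|^2=\sum|v_i|^2$ and
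\[
\E\Big|\sum\xi_iv_i\Big|^4=\Big(\sum|v_i|^2\Big)^2+2\sum_{i\neq j}\langle v_i,v_j\rangle^2
\leq3\Big(\sum|v_i|^2\Big)^2 .
\]
Contracting one index of $T$ at a time, we see that $A=T(\xi^1,\ldots,\xi^m)^2$
satisfies $\E A=|T|^2$ and $\E A^2\leq3^m|T|^4$. The Paley--Zygmund inequality
$\P(A>\frac14\E A)\geq\frac9{16}(\E A)^2/\E A^2$ gives the result. $\square$

\section{Main results}\label{sect:3}

\subsection{Doeblin's condition and splitting with an angle}

\textbf{Hypothesis $\mathfrak D(\varepsilon,r,R)$.} \textit{There are points
$x_n\in\R^{d_*}$ with $|x_n|\leq R$ such that $\P(X_n\in A)\geq\varepsilon\,\Leb(A)$
for all $n$ and all Borel sets $A\subset B_r(x_n)$.}

\medskip
The mass provided by this hypothesis is $p_*=\varepsilon\,\Leb(B_r)\leq1$. We set
\begin{equation}\label{e}
e_m(c)=\exp\Big(-\Big(\frac{p_*}2\Big)^{2m}\frac{|c|_m^2}{\delta_*^2(c)}\Big).
\end{equation}

Let $p=\frac34p_*$ and $s=(\frac34)^{1/d_*}r$, so that $p=\varepsilon\,\Leb(B_s)$.
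Take $W_n$ uniform on $B_s(0)$, $W_n'$ uniform on $B_{r-s}(0)$ and $\Theta_n$ uniform
on $\T=\R/2\pi{\mathbb Z}$, all independent, and put
\[
V_n=x_n+W_n+W_n'\cos\Theta_n .
\]
This variable lies in $B_r(x_n)$. Given $W_n'$ and $\Theta_n$ it is uniform on a ball
of radius $s$, so its density is at most $\varepsilon/p$. Hence
$(\P(X_n\in\cdot)-p\,\P(V_n\in\cdot))/(1-p)$ is a probability measure. Let $U_n$ have
this law and let $\chi_n$ be Bernoulli with parameter $p$, all the variables being
independent. Only the law of $X$ matters below, so we may suppose that
\begin{equation}\label{repr}
X_n=\chi_n\,(x_n+W_n+W_n'\cos\Theta_n)+(1-\chi_n)\,U_n .
\end{equation}

\subsection{The total variation estimates}

In the statements, $C$ depends only on $\varepsilon,r,R,d_*,k_*,N,M$ and $k$.

\begin{theorem}\label{D}
Let $X$ and $Y$ satisfy $\mathfrak D(\varepsilon,r,R)$ and (\ref{H1}), and put
$F=Q_{N,k_*}(c,X)$, $G=Q_{N,k_*}(d,Y)$. Let $m,m'\in[N]$ be such that $|c|_m>0$ and
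$|d|_{m'}>0$, and let $\overline m=m\vee m'$. Then, for every $k\geq1$,
\begin{equation}\label{D1}
\begin{split}
\TV(F,G)\leq C\Big(&\big(1+|c|_m^{-1/m}+|d|_{m'}^{-1/m'}\big)\,
d_k(F,G)^{\frac1{1+k\overline m}}\\
&+e_m(c)+e_{m'}(d)+\frac{|c|_{m+1,N}^2}{|c|_m^2}+\frac{|d|_{m'+1,N}^2}{|d|_{m'}^2}\Big).
\end{split}
\end{equation}
\end{theorem}

The proof is given in Section \ref{sect:4}. We first deduce the theorem of Bally and
Caramellino.

\begin{corollary}\label{BCcor}
In the setting of Theorem \ref{D}, suppose that $d_k(F,G)\leq1$ and put
$\Lambda=\max\big(1,|c|_m^{-2/(k_*m)}+|d|_{m'}^{-2/(k_*m')}\big)$. Then, for every
$\theta\in(0,1]$,
\begin{equation}\label{D2}
\TV(F,G)\leq C\Lambda\Big(e_m(c)+e_{m'}(d)+d_k(F,G)^{\frac\theta{1+2kk_*\overline m}}
+|c|_{m+1,N}^{\frac{2\theta}{k_*\overline m}}
+|d|_{m'+1,N}^{\frac{2\theta}{k_*\overline m}}\Big).
\end{equation}
\end{corollary}

\textbf{Proof}. Since $\TV\leq2$, each of the five terms $x$ in (\ref{D1}) may be
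replaced by $x\wedge1$, hence by $x^\sigma$ for any $\sigma\in(0,1]$. For the first
term we take $\sigma=1/k_*$. Its prefactor becomes at most $3\Lambda$, and
$k_*(1+k\overline m)\leq1+2kk_*\overline m$. For the last two terms we take
$\sigma=\theta/(k_*\overline m)$ and use $|c|_m^{-2\sigma}\leq\Lambda$,
$|d|_{m'}^{-2\sigma}\leq\Lambda$. $\square$

\medskip
Theorem 3.3 in \cite{BC} asserts (\ref{D2}) with $\Lambda$, $e_m(c)$ and $e_{m'}(d)$
raised to some power $a\in(\frac1{1+k},1]$, and with an extra factor
$(1+|c|+|d|)^{5k}$. It also assumes moments of all orders and a bound on
$|c|_{m+1,N}$ and $|d|_{m'+1,N}$. Corollary \ref{BCcor} gives it with $a=1$, without
this factor and these assumptions.

\begin{remark}\label{const}
{\rm In the arXiv version of \cite{BC}, the place of $p_*$ in (\ref{e}) is taken by
$\varepsilon\mathfrak m_r$, which is used there as the Bernoulli parameter of the
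splitting. Here $\mathfrak m_r$ is the integral of a bump function with values in
$[0,1]$, equal to $1$ on $[-\sqrt r,\sqrt r]$ and supported in
$[-\sqrt{2r},\sqrt{2r}]$. That splitting is justified when the product of $d_*$ such
bumps is supported in the ball of radius $r$, that is, when $r\geq2d_*$. In this case
$1\leq\mathfrak m_r\leq\mathfrak m_r^{d_*}\leq\Leb(B_r)$, so
$\varepsilon\mathfrak m_r\leq p_*$ and (\ref{D2}) implies the statement exactly as
printed. The same holds whenever $\varepsilon\mathfrak m_r\leq p_*$.

For small $r$ the printed value cannot be kept. Take $d_*=k_*=N=k=1$, $r=1/32$ and
$\varepsilon=8$. Let $X_i$ be $0$ with probability $1/2$, and uniform on $(-r,r)$
otherwise. For $F=n^{-1/2}(X_1+\cdots+X_n)$ and $G=F+h$, $h\neq0$, we have
$\TV(F,G)\geq2^{-n}$ and $d_1(F,G)\leq|h|$. As
$(\varepsilon\mathfrak m_r/2)^2\geq2$ and $a>1/2$, letting $h\to0$ in the printed
bound would give $2^{-n}\leq Ce^{-n}$ for all $n$. So the constant has to be read as
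a mass which the hypothesis really provides, and $p_*$ is the largest such mass.}
\end{remark}

\section{Calculus on the torus under Doeblin's condition}\label{sect:4}

\subsection{Derivatives along sign directions}

Let $\mathcal T_K$ be the space of real trigonometric polynomials
\[
F(\vartheta)=\sum_{\nu\in{\mathbb Z}^n,\ |\nu_1|+\cdots+|\nu_n|\leq K}
a_\nu e^{i\langle\nu,\vartheta\rangle},\qquad\vartheta\in\T^n .
\]
In this subsection and the next, functions on $\T^n$ are random variables under the
uniform law, denoted by $\P$ and $\E$. We write $\P_\xi$ and $\E_\xi$ for averages
over independent uniform sign vectors in $\{-1,1\}^n$. For such a vector $\xi$, the
operator $\partial_\xi=\sum_i\xi_i\partial_i$ maps $\mathcal T_K$ into itself. The
array of all partial derivatives of order $m$ is denoted by $\nabla^mF$.

\begin{lemma}\label{count}
For $F\in\mathcal T_K$, $\xi\in\{-1,1\}^n$ and a Borel function $g\geq0$,
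\[
\E\big(g(F)\,|\partial_\xi F|\big)\leq K\int_\R g(x)\,dx .
\]
In particular, for $\phi\in C^1(\R)$ and $t,t'>0$,
\begin{equation}\label{C1}
\E|\partial_\xi(\phi(F))|\leq K\|\phi'\|_{L^1},\qquad
\P(|F|\leq t,\ |\partial_\xi F|>t')\leq2Kt/t' .
\end{equation}
\end{lemma}

\textbf{Proof}. Fix $\vartheta$. Since $|\langle\nu,\xi\rangle|\leq K$, the function
$v(t)=F(\vartheta+t\xi)$ is a trigonometric polynomial of degree at most $K$. Unless
$v$ is constant, $v'$ has at most $2K$ zeros on $\T$. Changing variables on each arc
of monotonicity, we get $\int_0^{2\pi}g(v)|v'|\,dt\leq2K\int g$. Now average over
$\vartheta$. The uniform law is invariant under translations, so the left hand side
becomes $2\pi\E(g(F)|\partial_\xi F|)$. For (\ref{C1}) take $g=|\phi'|$ and
$g=1_{[-t,t]}$. $\square$

\subsection{A regularization lemma}

\begin{lemma}\label{R}
For every $m\geq1$ there is $C_m$, depending only on $m$, such that for all
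$F\in\mathcal T_K$, $\lambda>0$ and $h\in\R$,
\[
\TV(F,F+h)\leq C_mK\Big(\frac{|h|}\lambda\Big)^{1/m}+2\,\P(|\nabla^mF|<\lambda).
\]
\end{lemma}

\textbf{Proof}. Let $h\neq0$ and let $\beta$ be as in Lemma \ref{PZ}. We put
\[
\tau=(|h|/\lambda)^{1/m},\qquad t_j=\tfrac12\lambda\tau^{m-j}\quad(j\in[m]),
\qquad\eta=t_1 .
\]
Fix a smooth function $\rho:\R\to[0,1]$ which vanishes near $0$ and equals $1$ outside
$(-1,1)$. We define a smooth function on $\T^n$ by
\[
q=\E_\xi\,\rho(\partial_\xi F/\eta).
\]
It is at least the proportion of directions $\xi$ for which $|\partial_\xi F|>\eta$.

\smallskip
\textbf{Step 1: $q$ is rarely small}. For sign vectors $\xi^1,\ldots,\xi^m$ let
$F_j=\partial_{\xi^j}\cdots\partial_{\xi^1}F\in\mathcal T_K$ and
$A=\{|F_1|\leq t_1,\ |F_m|>t_m\}$. On $A$ there is some $j<m$ with $|F_j|\leq t_j$
and $|F_{j+1}|>t_{j+1}$. By (\ref{C1}), for every choice of the signs,
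\[
\P(A)\leq2K(m-1)\tau .
\]
Consider now a point of $\T^n$ where $q<\beta$ and $|\nabla^mF|\geq\lambda$. There
$\P_\xi(|F_1|>t_1)\leq q<\beta$. Also $F_m=\nabla^mF(\xi^1,\ldots,\xi^m)$, so
$\P_\xi(|F_m|>t_m)\geq2\beta$ by Lemma \ref{PZ}. Thus $\P_\xi(A)\geq\beta$ at this
point, and Fubini's theorem gives
\begin{equation}\label{q}
\P(q<\beta)\leq2\beta^{-1}K(m-1)\tau+\P(|\nabla^mF|<\lambda).
\end{equation}

\textbf{Step 2: integration by parts}. Let $H(x)=\rho(x)/x$, with $H(0)=0$. This
function is smooth, $H$ and $H'$ are bounded, and $H'$ and $\rho'$ are integrable.
We introduce the weight
\begin{equation}\label{u}
u_\xi=\frac1{\beta\eta}\,H\Big(\frac{\partial_\xi F}\eta\Big)H\Big(\frac q\beta\Big),
\qquad\mbox{so that}\qquad
\E_\xi(u_\xi\,\partial_\xi F)=\frac q\beta\,H\Big(\frac q\beta\Big)
=\rho\Big(\frac q\beta\Big).
\end{equation}
The first inequality in (\ref{C1}) gives
$\E|\partial_\xi(H(\partial_\xi F/\eta))|\leq K\|H'\|_{L^1}$. Applied to each term
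$\rho(\partial_{\xi'}F/\eta)$ of the average defining $q$, it also gives
$\E|\partial_\xi q|\leq K\|\rho'\|_{L^1}$. By the product rule, for every $\xi$,
\[
\E|\partial_\xi u_\xi|\leq\frac{K\|H\|_\infty}{\beta\eta}
\Big(\|H'\|_{L^1}+\frac{\|H'\|_\infty\|\rho'\|_{L^1}}\beta\Big)=:\frac{C_m'K}\eta .
\]
Take a continuous $f$ with $|f|\leq1$ and put $\psi(x)=\int_x^{x+h}f(y)\,dy$. Then
$|\psi|\leq|h|$, $\psi'(x)=f(x+h)-f(x)$ and $|\psi'|\leq2$. Using (\ref{u}) and
integrating by parts on $\T^n$,
\[
\E\big(\psi'(F)\rho(q/\beta)\big)=\E_\xi\E\big(u_\xi\,\partial_\xi(\psi(F))\big)
=-\E_\xi\E\big(\psi(F)\,\partial_\xi u_\xi\big).
\]
Since $\rho(q/\beta)=1$ on $\{q\geq\beta\}$, it follows that
\[
|\E f(F+h)-\E f(F)|=|\E\psi'(F)|\leq C_m'K\frac{|h|}\eta+2\,\P(q<\beta).
\]
We conclude with $|h|/\eta=2\tau$ and (\ref{q}). $\square$

\subsection{Non-degeneracy of the derivative of order $m$}

We return to $Q=Q_{N,k_*}(c,X)$, with $X$ given by (\ref{repr}). Let $\mathcal G$ be
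the $\sigma$-field generated by all the $\chi_n,W_n,W_n',U_n$. It is independent of
the angles, and only finitely many angles appear in $Q$. Given $\mathcal G$, each
$Z_{n,l,j}$ is a trigonometric polynomial in $\Theta_n$ of degree at most $k_*$, so
$Q\in\mathcal T_{k_*N}$. Derivatives are taken with respect to the angles, and
$\partial_I=\prod_{n\in I}\partial/\partial\Theta_n$.

\begin{lemma}\label{E}
Assume $\mathfrak D(\varepsilon,r,R)$ and (\ref{H1}), and let $m\in[N]$ be such that
$|c|_m>0$. There is $\kappa>0$, depending only on $\varepsilon,r,R,d_*,k_*,m$, such
that
\[
\P\big(|\nabla^mQ|<\kappa|c|_m\big)\leq e_m(c)+C\,\frac{|c|_{m+1,N}^2}{|c|_m^2}.
\]
\end{lemma}

\textbf{Proof}. For $|I|=m$ we have $\partial_IQ=\partial_IQ_I+R_I$ with
$R_I=\sum_{J\supsetneq I}\partial_IQ_J$. Hence
\begin{equation}\label{E1}
|\nabla^mQ|\geq\Big(\sum_{|I|=m}(\partial_IQ_I)^2\Big)^{1/2}
-\Big(\sum_{|I|=m}R_I^2\Big)^{1/2}.
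\end{equation}

\textbf{Step 1: a single term}. For a unit vector $\gamma=(\gamma(l,j))$ indexed by
$l\in[k_*]^m$, $j\in[d_*]^m$, and for points $y_1,\ldots,y_m$ with $|y_i|\leq R$, put
\[
P_{\gamma,y}=\sum_{l,j}\gamma(l,j)\prod_{i=1}^ml_i\,v_{i,j_i}^{l_i-1}\,\dot v_{i,j_i},
\qquad v_i=y_i+W_i+W_i'\cos\Theta_i,\quad\dot v_i=-W_i'\sin\Theta_i .
\]
The monomials in this sum are distinct, so it is a non-zero polynomial in
$(v,\dot v)$. The vector $(v,\dot v)$ has a density: for almost every value of the
angles it is an invertible affine image of $(W_i,W_i')_{i\in[m]}$. Thus
$P_{\gamma,y}\neq0$ almost surely. By compactness there is $\kappa_0>0$ such that
\[
\P(|P_{\gamma,y}|\geq\kappa_0)\geq3/4\qquad\mbox{for all }(\gamma,y).
\]
Indeed, otherwise there is a sequence $(\gamma^\nu,y^\nu)\to(\gamma,y)$ with
$\P(|P_{\gamma^\nu,y^\nu}|<1/\nu)>1/4$, and this contradicts the almost sure
convergence $P_{\gamma^\nu,y^\nu}\to P_{\gamma,y}\neq0$.

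If $w_I>0$ then, conditionally on $\chi_n=1$ for all $n\in I$, the variable
$\partial_IQ_I/\sqrt{w_I}$ has the law of some $P_{\gamma,y}$. So, whenever $|I|=m$,
\[
\P(A_I)\geq\tfrac34p^m,\qquad\mbox{where }
A_I=\{(\partial_IQ_I)^2\geq\kappa_0^2w_I\}.
\]

\textbf{Step 2: the principal part}. Let $S=\sum_{|I|=m}w_I1_{A_I}$, so that
$\E S\geq\frac34p^m|c|_m^2$. The event $A_I$ depends only on the independent blocks
$(\chi_n,W_n,W_n',\Theta_n,U_n)$ with $n\in I$. Changing the $n$-th block therefore
changes $S$ by at most $b_n=\sum_{|I|=m,\,I\ni n}w_I$, and
\[
\sum_nb_n^2\leq\delta_*^2(c)\sum_nb_n=m\,\delta_*^2(c)\,|c|_m^2 .
\]
By (\ref{McD}) with $t=\frac12p^m|c|_m^2$,
\[
\P\big(S\leq\tfrac14p^m|c|_m^2\big)
\leq\exp\Big(-\frac{p^{2m}|c|_m^2}{2m\,\delta_*^2(c)}\Big)\leq e_m(c),
\]
because $p=\frac34p_*$ and $(9/4)^m\geq2m$. Put $\kappa=\frac14\kappa_0p^{m/2}$.
Outside this event,
\[
\sum_{|I|=m}(\partial_IQ_I)^2\geq\kappa_0^2S\geq(2\kappa|c|_m)^2 .
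\]

\textbf{Step 3: the remainder}. Let $I\subset J$ and $\alpha'=J$. Then
$\partial_IZ^\alpha$ is a product of independent factors, one for each $n\in J$. For
$n\in I$ the factor is bounded by $k_*(1+R+r)^{k_*}$. For $n\in J\setminus I$ it is
centred, with $L^2$ norm at most $M$. Two distinct sets $J$ containing $I$ differ at
an index outside $I$, so the corresponding variables $\partial_IQ_J$ are orthogonal.
Moreover $\E(\partial_IQ_J)^2\leq Cw_J$ by the Cauchy--Schwarz inequality, as there are
at most $(k_*d_*)^N$ multi-indexes with $\alpha'=J$. Each $J$ has at most $2^N$
subsets, and so
\[
\E\sum_{|I|=m}R_I^2\leq C\,|c|_{m+1,N}^2 .
\]
By Chebyshev's inequality, $\sum_IR_I^2\leq\kappa^2|c|_m^2$ outside an event of
probability at most $C|c|_{m+1,N}^2/|c|_m^2$. Together with Step 2 and (\ref{E1}),
this proves the lemma. $\square$

\subsection{Proof of Theorem \protect\ref{D}}

We apply Lemma \ref{R} to $F=Q_{N,k_*}(c,X)$ conditionally on $\mathcal G$, with
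$K=k_*N$ and $\lambda=\kappa|c|_m$. Taking expectations and using Lemma \ref{E}, we get
for every $h\in\R$
\begin{equation}\label{shift}
\TV(F,F+h)\leq C\Big(\frac{|h|}{|c|_m}\Big)^{1/m}+2e_m(c)
+C\,\frac{|c|_{m+1,N}^2}{|c|_m^2}.
\end{equation}
The same holds for $G$, with $d$ and $m'$ in place of $c$ and $m$.

Fix a smooth probability density $\phi$ supported in $[-1,1]$. For $|f|\leq1$ and
$\delta\in(0,1]$ let $f_\delta(x)=\int f(x+\delta y)\phi(y)\,dy$. Then
$\|f_\delta\|_{k,\infty}\leq C\delta^{-k}$ and
$|\E f(F)-\E f_\delta(F)|\leq\sup_{|h|\leq\delta}\TV(F,F+h)$, and likewise for $G$.
Since $\delta^{1/m}$ and $\delta^{1/m'}$ are at most $\delta^{1/\overline m}$,
(\ref{shift}) yields
\[
\begin{split}
\TV(F,G)\leq C\Big(&\big(|c|_m^{-1/m}+|d|_{m'}^{-1/m'}\big)\delta^{1/\overline m}
+\delta^{-k}d_k(F,G)\\
&+e_m(c)+e_{m'}(d)+\frac{|c|_{m+1,N}^2}{|c|_m^2}+\frac{|d|_{m'+1,N}^2}{|d|_{m'}^2}\Big).
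\end{split}
\]
If $d_k(F,G)=0$ we let $\delta\to0$. Otherwise we take
$\delta=(d_k(F,G)/2)^{\overline m/(1+k\overline m)}\leq1$. In both cases we obtain
(\ref{D1}). $\square$

\end{document}
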